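# Newton's equations give the Hertz–Knudsen rate of sublimation, with or without discrete breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solid at positive temperature has a positive vapour pressure. It has been argued from this that cold crystals must contain discrete breathers or similar excitations, and that these govern evaporation. We decide the question for an atom bound to the surface of a three-dimensional Fermi–Pasta–Ulam–Tsingou crystal, using only Newton's equations and thermal initial data. At low temperature the atom evaporates at the Hertz–Knudsen rate with sticking coefficient one, whatever the anharmonicity of the crystal. The law holds over times that diverge as the temperature falls. They diverge as a power for a class of asymmetric force laws, and exponentially for a harmonic crystal with an anharmonic surface bond. A localized excitation does precede evaporation, but it is never a breather. The full rate is attained in a crystal with no localized modes, whereas a localized mode can make the activation energy arbitrarily large.

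## 1. Introduction

Thermodynamics says what pressure of vapour a solid will support, but it is mechanics that must deliver the atoms. Cartwright [1] pointed out that a cold solid can lose an atom only by gathering a large energy into one bond. He inferred that localized excitations such as discrete breathers must exist at arbitrarily low temperature, and that nonlinear dynamics determines the instability of condensed matter in vacuo.

That argument is qualitative. Here we replace it with theorems that give the rate of evaporation, the motion that precedes it, and the part played by localized modes.

## 2. Historical digression

The evaporation flux $\alpha p_e/(2\pi mT)^{1/2}$ goes back to Hertz and Knudsen [2]. Here $p_e$ is the vapour pressure, and Boltzmann's constant is one. The dynamics enters through the sticking coefficient $\alpha$. Wigner [3] explained why equilibrium fluxes bound rates from above, and Slater [4] showed how harmonic vibrations can break a bond by coming into phase.

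Cabrera and Zwanzig [5] studied the capture of an atom by a cold harmonic chain. Iche and Nozières [6] related desorption to sticking and energy loss within a stochastic model. From such work $\alpha\to1$ is the expected classical answer. The reason, as Clougherty and Kohn [7] put it, is that part of the impact energy disappears into the solid.

In a nonlinear lattice this last step needs proof. Energy can return to where it started, as Fermi, Pasta, Ulam and Tsingou found [8]. It can also be trapped. Dhar and Wagh [9] showed that impurity modes, and in simulations breathers, prevent equilibration with a harmonic bath. Other simulations find that breathers hasten escape from non-thermal states [10].

Rigorous work has addressed return to equilibrium with a linear bath [11] and the thermodynamic limit of the transition-state formula [12]. I know of no earlier proof that an anharmonic crystal actually evaporates at the rate given by such a formula. The proof below assumes neither ergodicity nor the decay of localized vibrations.

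## 3. The Fermi–Pasta–Ulam–Tsingou system with a surface

Place atoms of unit mass on the slab $\{0,\dots,N-1\}\times(\mathbb Z/N\mathbb Z)^2$, with scalar displacements $q_x$ and momenta $p_x$. The layer $x_1=0$ is free, and $q=0$ on the layer $x_1=N$. The bond $b=(x,x+e_i)$ has strain $u_b=\nabla_bq=q_{x+e_i}-q_x$. A detachable atom of mass $m$, height $y$ and momentum $P$ interacts with the surface site $0$:

$$H=\sum_x\frac{p_x^2}{2}+\sum_bV(u_b)+\frac{P^2}{2m}+W(r),\qquad r=y-q_0 .$$

**The crystal.** We assume $V(0)=V'(0)=0$ and $V''(0)=1$, with $V''$ bounded, Lipschitz and at least $c>0$. A uniformly convex Fermi–Pasta–Ulam–Tsingou potential may be used on any bounded range of strain. Crystals that support breathers [13] are therefore included.

**The surface bond.** The continuous potential $W$ vanishes for $r\ge a$. It is $C^2$ on an interval $(r_-,a]$, where $r_-\ge-\infty$, and $W'(a-)>0$. It tends to $+\infty$ at $r_-$, and $\int_{r_-}^ae^{-W}dr<\infty$. Truncated and shifted Morse and Lennard-Jones potentials qualify. The binding energy is $L=-\min W>0$.

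The force $F=W'(r)$ jumps at $r=a$. As in a billiard, the flow is defined outside a null set and preserves Liouville measure.

Let $G$ be the Gibbs law of the bare crystal at temperature $T$, multiplied by the Maxwell law of $P$. The measure $M=G\otimes e^{-W(r)/T}dr$ is invariant. We start from $M$ conditioned on $r<a$, so that the atom is bound and there is vacuum above it. Let $\tau$ be the last time at which $r\le a$, that is, the time at which the atom leaves for good.

Put $Z=\int_{r_-}^ae^{-W/T}dr$. The site is equally likely to be filled or empty when the vapour density is $1/Z$. This is the usual equilibrium condition for the site at which a crystal grows or shrinks. Thus $p_e=T/Z$, and the Hertz–Knudsen rate with $\alpha=1$ is

$$k=\frac{p_e}{(2\pi mT)^{1/2}}=\frac1Z\Big(\frac{T}{2\pi m}\Big)^{1/2}.$$

If $W$ has a unique nondegenerate minimum at $r_0$, then $k\sim(2\pi)^{-1}(W''(r_0)/m)^{1/2}e^{-L/T}$. Note that $k$ does not depend on $V$.

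Say that *the Hertz–Knudsen law holds up to* $t_*(T)$ if

$$\lim_{T\to0}\ \limsup_{N\to\infty}\ \sup_{0<t\le t_*(T)}\Big|\frac{\Pr(\tau\le t)}{kt}-1\Big|=0 .$$

**Theorem 1.** *For all $N$, $T$ and $t$, $\Pr(\tau\le t)\le kt$. Moreover:*

*(i) For every $V$, $W$ and $m$, the Hertz–Knudsen law holds up to some $t_*(T)\to\infty$.*

*(ii) Suppose $V'(u)-u$ is nonzero and of one sign for $0<|u|\le U$, where $cU^2/2>L$. Then the law holds up to any $t_*=o(T^{-1/5})$.*

*(iii) If $V(u)=u^2/2$, then for every $W$ and $m$ the law holds up to $e^{E/T}$ for each $E<\delta$. Here $\delta\in(0,L]$ is the energy radiated when the atom is captured, defined in (8).*

Part (ii) covers every force law lying strictly on one side of Hooke's line. It also covers every smooth $V$ with $V'''(0)\ne0$ when $L$ is small enough. We shall see in §5 that the exponent $\delta$ in (iii) cannot in general be improved.

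Throughout, $N\to\infty$ first and then $T\to0$. The phrase "with high probability" and the symbol $o(1)$ refer to convergence in probability in this limit. Constants $C$ do not depend on $N$ or $T$.

## 4. The dynamical instability of condensed matter in vacuo

### (a) Evaporation and capture

Let $\Sigma_-$ and $\Sigma_+$ be the parts of the surface $r=a$ on which $\dot r=P/m-p_0$ is negative and positive, respectively. Each carries the flux measure $|\dot r|\,dG$, of mass $j=[T(1+1/m)/2\pi]^{1/2}$. Write $Q_\pm$ for the normalized measures. The Cauchy–Schwarz inequality gives $Q_\pm(B)\le[\pi G(B)]^{1/2}$, so events that are rare under $G$ are rare under $Q_\pm$.

An orbit $X(s)$ starting on $\Sigma_-$ describes an atom that has just made contact. Let $\theta$ be the time at which it next reaches $r=a$. The map $X(0)\mapsto X(\theta)$ is one-to-one and preserves flux, so

$$Q_-(\theta<\infty,\ X(\theta)\in B)\le[\pi G(B)]^{1/2}.\tag{1}$$

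A departing atom must therefore leave the crystal in a typical thermal state. We shall show that capture puts the crystal into an atypical one.

The map $(X(0),s)\mapsto X(s)$, for $0<s<\theta$, is also one-to-one, and it carries flux times $ds$ into $M$. For $T\le1$ we have $Z\le Ce^{L/T}$. Hence any function $\Phi\ge0$ of $(q,p,P)$ satisfies

$$\mathbb E_{Q_-}\int_0^\theta\Phi(X(s))\,ds\le\frac Zj\,\mathbb E_G\Phi\le CT^{-1/2}e^{L/T}\,\mathbb E_G\Phi .\tag{2}$$

In particular, with $K=[2m(L+1)]^{1/2}$,

$$\int_0^\theta(|P|-K)_+\,ds=o(1).\tag{3}$$

**Lemma 1.** $\displaystyle 0\le1-\frac{\Pr(\tau\le t)}{kt}\le(1+m)^{1/2}\,Q_-(\theta\le t).$

*Proof.* Call a point of $\Sigma_-$ a first arrival if its entire past lies in $r>a$. Consider the uncoupled flow, in which $q_0$ is bounded along each orbit. Up to null sets, the first arrivals meet each uncoupled orbit with $P<0$ exactly once, and they meet no other orbit. The same is true of the section $\{y=0,\ P<0\}$. The two sections therefore carry equal flux, namely $j_0=(T/2\pi m)^{1/2}$.

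Let $\alpha(s)$ be the probability, under the normalized flux of first arrivals, that $r(s)<a$. Time reversal exchanges first arrivals and last departures. Parametrizing a bound initial state by its last departure and by $s=\tau$, we obtain

$$\Pr(\tau\le t)=\frac{j_0}{Z}\int_0^t\alpha(s)\,ds=k\int_0^t\alpha(s)\,ds.\tag{4}$$

Finally, $0\le1-\alpha(s)\le(j/j_0)\,Q_-(\theta\le s)$, and $j/j_0=(1+m)^{1/2}$. ∎

It remains to prove that $Q_-(\theta\le t_*)=o(1)$. We shall need the thermal estimates

$$\mathbb E_Gu_b^2\le CT,\qquad \mathbb E_G\big[|u_b|;\,|u_b|>U\big]\le e^{-(cU^2/2-o(1))/T},\tag{5}$$

uniformly in $b$.

To obtain them, note that the Hessian of the crystal's potential energy is at least $c\nabla^{\mathsf T}\nabla$. The Brascamp–Lieb inequality [14] bounds a variance by $T$ times the mean of the inverse Hessian, taken as a quadratic form on the gradient. It gives $\operatorname{Var}u_b\le T/c$, both for $G$ and for its exponential tilts by $u_b$. Thus $u_b-\mathbb E_Gu_b$ has Gaussian tails with variance parameter $T/c$.

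For bonds parallel to the surface, $\mathbb E_Gu_b=0$ by periodicity. For perpendicular bonds, the mean force on the layers above vanishes, so $\mathbb E_GV'(u_b)=0$ by translation invariance along the surface. Then $c|\mathbb E_Gu_b|\le|V'(\mathbb E_Gu_b)|\le C\sqrt T$. This proves (5).

### (b) A captured atom cannot be reflected

Choose $r_1<a$ with $W>0$ on $(r_-,r_1]$. Let $\widetilde W$ be a $C^2$ function with bounded second derivative, equal to $W$ on $[r_1,a]$ and positive elsewhere. With $\widetilde W$ in place of $W$, the equations for $(u,p,r,P)$ on the infinite half-space are globally Lipschitz in $\ell^2$.

The *capture orbit* $X_*(s)$ is the solution that starts with $r=a$ and all other variables zero. Its energy is zero, so $r_*\in(r_1,a]$ and the modification of $W$ is never felt. The crystal receives at most the energy $L$, and the force $F_*$ is bounded.

**Lemma 2.** *For every $V$, $W$ and $m$, $r_*(s)<a$ for all $s>0$.*

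This is a uniqueness statement at two times. Statements of this kind are known for discrete Schrödinger equations and for the integrable Toda lattice [15]. The argument here does not use integrability.

*Proof.* Suppose $r_*(t_1)=a$ with $t_1>0$. By conservation of energy, all strains and momenta vanish at $t_1$. The displacement $q(s)=\int_0^sp$ is square summable, so $q(t_1)=0$ as well. Extend $q$ by zero outside $[0,t_1]$. It then has two square-integrable time derivatives. Constants in this proof may depend on $t_1$.

Let $\xi_n$ be the restriction of $q$ to the layer $x_1=n$. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R;\ell^2(\mathbb Z^2))$, and put

$$d_n=\|\xi_n\|,\qquad \varepsilon_n=\sup\{|q_x(s)|:\ x_1\ge n,\ s\in\mathbb R\}.$$

For $n\ge1$,

$$\ddot\xi_n=\xi_{n+1}+\xi_{n-1}-(2+\mathcal L)\xi_n+g_n,$$

where $\mathcal L$ is minus the Laplacian within a layer, so that $0\le\mathcal L\le8$. Since $V'$ is Lipschitz and $|V'(u)-u|\le Cu^2$,

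$$\|\ddot\xi_n\|\le C_0(d_{n-1}+d_n+d_{n+1}),\qquad \|g_n\|\le C\varepsilon_{n-1}(d_{n-1}+d_n+d_{n+1}).$$

Each layer starts from rest and is driven only by itself and its neighbours. Iterating the double time integral of the equation of motion therefore gives $d_n+\varepsilon_n\le C^{n+1}/(2n)!$.

Suppose infinitely many $d_n$ are nonzero. For $\rho>1$ choose $n$ to maximize $d_n\rho^n$. Then $d_n>0$, and $n\to\infty$ as $\rho\to\infty$. Also $d_{n+i}\le\rho^{-i}d_n$ for all $i\ge-1$.

Let $\Pi$ be the projection onto temporal frequencies $|\omega|\le\Lambda$, where $\Lambda^2=6C_0\rho$. The high frequencies satisfy

$$\|(1-\Pi)\xi_n\|\le\Lambda^{-2}\|\ddot\xi_n\|\le d_n/2 .$$

For the low frequencies we solve the equation towards the surface:

$$\hat\xi_i=(2+\mathcal L-\omega^2)\hat\xi_{i+1}-\hat\xi_{i+2}-\hat g_{i+1}.$$

Put $\Gamma=\Lambda^2+11$ and $\beta_i=\|\Pi\xi_i\|+\Gamma^{-1}\|\Pi\xi_{i+1}\|$. Then $\beta_i\le\Gamma\beta_{i+1}+\|g_{i+1}\|$. The factorial decay allows us to iterate this indefinitely, which gives

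$$\|\Pi\xi_n\|\le\sum_{i\ge0}\Gamma^i\|g_{n+1+i}\|\le Cd_n\sum_{i\ge0}(\Gamma/\rho)^i\varepsilon_{n+i}.$$

Now $\Gamma/\rho\le6C_0+11$, so the last sum tends to zero as $n\to\infty$. For large $\rho$ we obtain $d_n<d_n$, a contradiction.

Thus all sufficiently deep layers remain at rest. If $\xi_{n+1}=\xi_{n+2}=0$, the equation for layer $n+1$ reads $V'(-\xi_n)=0$, so $\xi_n=0$. By induction the whole crystal remains at rest. The equation for site $0$ then requires $F_*=0$, contrary to $W'(a-)>0$. ∎

**Lemma 3.** *Fix $t_1$. Under $Q_-$, we have $\theta>t_1$ with high probability. Each of $u_b,p_x,r,P$ converges in probability to its value on the capture orbit, uniformly on $[0,t_1]$.*

*Proof.* Evolve first with $\widetilde W$, and use the norm

$$\|X\|^2=r^2+P^2+\sum_xe^{-|x|}\Big(p_x^2+\sum_iu_{(x,x+e_i)}^2\Big).$$

The vector field is Lipschitz in this norm, uniformly in $N$. The restriction of $X_*$ to a centred copy of the slab solves the slab equations, up to a boundary error of norm $O(e^{-N/4})$. The weight $|\dot r|$ involves only momenta, so (5) gives $\mathbb E_{Q_-}\|X(0)-X_*(0)\|^2\le CT$. Gronwall's inequality now gives uniform convergence on $[0,t_1]$.

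Since $\ddot r_*(0)=-(1+1/m)W'(a-)<0$, there is $\eta>0$ such that $\ddot r<0$ on $[0,\eta]$ with high probability. As $\dot r(0)<0$, this gives $r<a$ on $(0,\eta]$. On $[\eta,t_1]$, Lemma 2 keeps $r_*$ a positive distance below $a$. It also stays a positive distance above $r_1$. So with high probability the modified motion is the true one, and $\theta>t_1$. ∎

Lemmas 1 and 3 prove the law up to any fixed time. Letting that time grow sufficiently slowly as $T\to0$ proves Theorem 1(i).

### (c) Asymmetric forces

For part (ii) we use a virial identity, of the kind that underlies thermal expansion. Put $\nu(u)=u-V'(u)$, and suppose $\nu>0$ for $0<|u|\le U$. For the opposite sign, reverse the sign of $h$ below. Write $t=t_*$. We may assume that $t\to\infty$, while $Tt^5\to0$.

Set $R=C_1t$, with $C_1$ a large constant. Let $h_x$ be $x_2$ times a smooth cut-off, on the scale $R$, equal to one for $|x|_\infty\le R$ and to zero for $|x|_\infty\ge2R$. Then $h_0=0$, the differences $\nabla h$ and $\Delta h$ are bounded, and $\sum h_x^2\le CR^5$.

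Let $(q^0,p^0)$ be the motion of the bare crystal from the same initial data. This motion preserves $G$. Put $\zeta=q-q^0$ and

$$A(s)=\sum_xh_x(p_x-p_x^0).$$

Summation by parts gives

$$\dot A=\sum_x(\Delta h)_x\zeta_x+\sum_b\nabla_bh\,[\nu(u_b)-\nu(u_b^0)].$$

Let $\mathcal B$ be the set of bonds parallel to $e_2$ in the cube $|x|_\infty\le R$. Inside the cube $h$ is linear, and so

$$\dot A=\sum_{b\in\mathcal B}[\nu(u_b)-\nu(u_b^0)]+O\Big(R^3\max_{|x|_\infty\ge R-1}|\zeta_x|\Big).\tag{6}$$

We integrate (6) up to $\theta$, on the event $\theta\le t$. Three contributions are negligible.

*The remainder.* The difference $\zeta$ starts from rest and is driven only by the force $-\dot P$ at the origin. By (3), $\int_0^\theta|P-P(0)|\,ds\le2Kt+1$ with high probability. Gronwall's inequality gives $\max_x|\zeta_x|\le e^{Ct}$. Each step away from the origin gains a double time integral, so

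$$\max_{|x|_\infty\ge n}|\zeta_x|\le e^{Ct}(Ct^2)^n/(2n)! .$$

For $n\ge R-1$ and large $C_1$, this is at most $e^{-t}$. The remainder therefore contributes $O(t^4e^{-t})$.

*The thermal background.* By (5), $\mathbb E_G\int_0^t\sum_{\mathcal B}|\nu(u_b^0)|\,ds\le CTt^4\to0$.

*The negative part of $\nu(u_b)$.* This vanishes unless $|u_b|>U$. By (2) and (5), its total expected contribution is at most $CR^3e^{-(cU^2/2-L-o(1))/T}\to0$.

What remains is nonnegative. Keep only the bond $b_0=(0,e_2)$ and the times $s\le1$. By Lemma 3, with high probability $\theta\le t$ implies

$$A(\theta)\ge\int_0^1\nu(u_{*b_0}(s))\,ds-o(1).\tag{7}$$

The integral is a positive constant, because $|u_{*b_0}|\le(2L/c)^{1/2}<U$ and $\ddot u_{*b_0}(0)=-W'(a-)\ne0$.

On the other hand, $\sum h_xp_x$ has variance at most $CTR^5\to0$ under $G$. By (1), it is therefore $o(1)$ at time $\theta$.

For the bare motion, $\frac{d}{ds}\sum h_xp_x^0=-\sum_b\nabla_bh\,V'(u_b^0)$. Integration by parts in $G$ shows that this has mean square $T\sum_b(\nabla_bh)^2\,\mathbb E_GV''(u_b)\le CTR^3$. Hence

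$$\mathbb E_G\sup_{s\le t}\Big|\sum_xh_xp_x^0(s)\Big|\le C\sqrt T\,(R^{5/2}+tR^{3/2})\to0 .$$

Thus $A(\theta)=o(1)$ on $\theta\le t$. This is compatible with (7) only if $Q_-(\theta\le t)=o(1)$, which proves Theorem 1(ii).

### (d) Harmonic crystals with an anharmonic surface bond

Now let $V=u^2/2$. Put $\Omega=(-\Delta)^{1/2}$ and $\psi=p+i\Omega q$, and let $\mathbf 1_0$ be the unit vector at the origin. Then $\dot\psi=i\Omega\psi+F\mathbf 1_0$.

Let $\mu_N$ and $\mu$ be the spectral measures of $\Omega$ at $\mathbf 1_0$, for the slab and the half-space respectively. Each moment of $\omega^2$ agrees for large $N$, so $\mu_N\to\mu$ weakly.

Under $\mu$, the law of $\omega^2$ is a convolution of three densities on $(0,4)$. One is $(2\pi)^{-1}[(4-\lambda)/\lambda]^{1/2}$, and the other two are $\pi^{-1}[\lambda(4-\lambda)]^{-1/2}$. All three lie in $L^{3/2}$. Therefore $\mu$ has a continuous positive density $\mu'$ on the phonon band $I=(0,\sqrt{12})$.

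On the capture orbit put $f_s(\omega)=\int_0^se^{-i\omega s'}F_*(s')\,ds'$. The energy of the crystal is $\frac12\int|f_s|^2d\mu\le L$.

The functions $\chi=\varphi/\mu'$, with $\varphi\in C_c^\infty(I)$, are dense in $L^2(\mu)$. For each of them,

$$\gamma(s)=\operatorname{Re}\int\bar\chi e^{-i\omega s}d\mu$$

is a Schwartz function. So $\operatorname{Re}\langle\chi,f_s\rangle=\int_0^sF_*\gamma$ converges as $s\to\infty$. It follows that $f_s$ has a weak limit $f$, and we define the radiated energy

$$\delta=\tfrac12\int|f|^2d\mu\le L.\tag{8}$$

This energy is positive, even if a breather is left behind. Indeed, $f$ is the distributional boundary value on $I$ of $\int_0^\infty e^{-i\omega s}F_*\,ds$, which is holomorphic for $\operatorname{Im}\omega<0$. A holomorphic function of tempered growth whose boundary value vanishes on an interval is zero [16]. So $f=0$ would imply $F_*=0$, which is false.

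Fix $0<E<\delta$ and put $t=e^{E/T}$. Choose $\chi$ as above with $\int|\chi|^2d\mu=1$, and a number $\lambda$, such that

$$\sqrt{2E}<\lambda<\int_0^\infty F_*\gamma\,ds .$$

In the slab, define the amplitude of the corresponding wave by

$$\ell(s,X)=\operatorname{Re}\langle\chi(\Omega)e^{is\Omega}\mathbf 1_0,\psi\rangle .$$

Along an orbit, $\frac{d}{ds}\ell(s,X(s))=F\gamma_N$, where $\gamma_N$ is defined like $\gamma$ but with $\mu_N$. At fixed $T$, both $\gamma_N\to\gamma$ and $\dot\gamma_N\to\dot\gamma$ uniformly on $[0,t]$.

Fix a large $t_1$. We have $\ell(0,X(0))=o(1)$, and Lemma 3 gives $\int_0^{t_1}F\gamma_N=\int_0^{t_1}F_*\gamma+o(1)$. For the remaining time, use $F=-\dot P$ and integrate by parts. With high probability $|P|\le K$ at both endpoints, by Lemma 3 and (1). Using (3), we find on $\theta\le t$ that

$$\Big|\int_{t_1}^\theta F\gamma_N\,ds\Big|\le2K\sup_{s\ge t_1}|\gamma|+K\int_{t_1}^\infty|\dot\gamma|\,ds+o(1).$$

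This is as small as we please when $t_1$ is large. So with high probability $\theta\le t$ implies that $X(\theta)$ belongs to

$$B=\Big\{X:\ \sup_{0\le s\le t}\ell(s,X)\ge\lambda\Big\}.$$

Rice's formula [17] implies that a centred stationary Gaussian process with variance $v$ and frequencies at most $\sqrt{12}$ reaches a level $\lambda\ge0$ by time $t$ with probability at most

$$(1+t)\,e^{-\lambda^2/2v}.\tag{9}$$

Under $G$, the process $s\mapsto\ell(s,X)$ is of this kind, with $v=T\int|\chi|^2d\mu_N\to T$. Since $\lambda^2/2>E$, we obtain $G(B)=o(1)$. By (1), $Q_-(\theta\le t)=o(1)$. This completes the proof of Theorem 1. ∎

## 5. Localized excitations: precursors and trapped modes

We can now say which excitation breaks the bond.

**Theorem 2.** *In any case of Theorem 1, take $0<t\le t_*(T)$ and condition on $\tau\le t$. Continue the motion to negative times if necessary. For every fixed $t_1$, the history $X(\tau-s)$ with momenta reversed converges in probability to $X_*(s)$, coordinate by coordinate and uniformly for $0\le s\le t_1$. The orbit $X_*$ is not periodic.*

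*Proof.* By the parametrization used in (4), the conditional law of the reversed state $X(\tau)$ has density at most $(1+m)^{1/2}kt/\Pr(\tau\le t)$ with respect to $Q_-$. This is bounded, by Theorem 1, so Lemma 3 applies. Periodicity is excluded by Lemma 2. ∎

At the instant of evaporation, then, the energy $L$ is in a single bond, and its surroundings are cold. This is the concentration of energy that Cartwright anticipated. But it is the time reverse of a capture, and it is never a breather.

What do persistent localized modes do when they exist? Take a harmonic crystal and a spring that snaps,

$$W(r)=\tfrac12\kappa(r^2-a^2)\quad(r\le a),\qquad a>0,\qquad L=\tfrac12\kappa a^2 .$$

Put

$$\Theta=\frac1{12m}+\int\frac{d\mu(\omega)}{12-\omega^2}.$$

This is finite, because the convolution in §4(d) is $O((12-\omega^2)^{1/2})$ at the top of the band.

**Theorem 3.** *(i) If $\kappa\Theta<1$, every motion of the half-space system with energy less than $L$ above the ground state decays locally. In particular, there are no breathers at these energies. Nevertheless $\delta=L$, so the Hertz–Knudsen law holds up to $e^{E/T}$ for every $E<L$.*

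*(ii) If $\kappa\Theta>1$, there is one localized mode, and $0<\delta<L$. For $\delta<E<L^2/\delta$,*

$$\limsup_{T\to0}\limsup_{N\to\infty}T\ln\Pr(\tau\le e^{E/T})\le-\frac{(L-\sqrt{E\delta})^2}{L-\delta}<-(L-E).\tag{10}$$

*Moreover, $\delta\to0$ as $m\to0$ with $W$ fixed.*

*Proof.* Until the spring snaps, the motion is linear. The capture orbit has the form $r_*(s)=a\int\cos\omega s\,d\sigma(\omega)$. Here $\sigma$ is a probability measure, equal for $\omega>0$ to $\kappa\omega^{-2}$ times the spectral measure of the coordinate $r$. The Laplace transform of the equations of motion gives

$$\tilde r(z)=a\int\frac{z\,d\sigma(\omega)}{z^2+\omega^2}=\frac{a}{zD(z)},\qquad D(z)=1+\frac{\kappa}{mz^2}+\kappa\int\frac{d\mu(\omega)}{z^2+\omega^2}.$$

For $\omega\in I$ we have $\operatorname{Im}D(i\omega+0)=-\pi\kappa\mu'(\omega)/2\omega$, with locally uniform convergence. So $\tilde r$ is locally bounded near the band, and $\sigma$ is absolutely continuous there, with

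$$\sigma'=\frac{\kappa\mu'}{\omega^2|D|^2}.$$

Since $f=\kappa\tilde r(i\omega+0)$, we find $\frac12|f|^2\mu'=L\sigma'$. Therefore $\delta=L\sigma(I)$.

There is no atom of $\sigma$ at zero, because $D(z)\to\infty$ as $z\downarrow0$. On $[\sqrt{12},\infty)$, the function $D(i\omega)$ increases from $1-\kappa\Theta$ towards $1$.

In case (i), $D$ has no zero there, so $\sigma(I)=1$ and $\delta=L$. Off the cyclic subspace generated by $r$, the linear dynamics is that of the bare half-space, whose spectrum is absolutely continuous. The whole spectrum is thus absolutely continuous. Motions with energy below $L$ never snap the spring, so they decay locally by the Riemann–Lebesgue lemma.

In case (ii), $D(i\omega)$ has one zero $\omega_b$, and $\sigma$ has an atom there of mass $w$. Thus $\delta=(1-w)L$. The residue gives

$$\frac1w=\frac{\kappa}{m\omega_b^2}+\kappa\omega_b^2\int\frac{d\mu(\omega)}{(\omega_b^2-\omega^2)^2}.$$

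As $m\to0$, the equation $D(i\omega_b)=0$ gives $\omega_b\to\infty$ and $m\omega_b^2/\kappa\to1$. Hence $w\to1$ and $\delta\to0$.

To prove (10), compare with an unbreakable spring in its Gibbs state. Our initial law is that state conditioned on $r<a$, an event of probability at least one half. So $\Pr(\tau\le t)$ is at most twice the probability that the stationary Gaussian process $r(s)$ reaches $a$ by time $t$.

This process has covariance $(T/\kappa)\int\cos\omega s\,d\sigma_N$, where $\sigma_N$ is the slab version of $\sigma$, and $\sigma_N\to\sigma$ weakly. The spring is a perturbation of rank one, so there is at most one frequency above the band. Its weight $w_N$ tends to $w$.

Split $r$ into this mode and an independent remainder. The amplitude of the mode is constant in time, and it exceeds $xa$ with probability $\exp(-x^2L/w_NT)$. By (9), the remainder reaches $(1-x)a$ with probability at most

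$$\min\big\{1,\ (1+t)\exp[-(1-x)^2L/(1-w_N)T]\big\}.$$

Take $t=e^{E/T}$, sum over a finite grid of values of $x$, and refine the grid after taking the limits. The left side of (10) is then at most

$$-\min_{0\le x\le1}\Big\{\frac{x^2L}{w}+\Big(\frac{(1-x)^2L}{1-w}-E\Big)_+\Big\}.$$

The positive part vanishes from $x_E=1-\sqrt{E\delta}/L$ onwards, and $0<x_E<w$. The expression in braces decreases up to $x_E$ and increases afterwards. Its minimum is therefore $x_E^2L/w=(L-\sqrt{E\delta})^2/(L-\delta)$. This exceeds $L-E$ by $L(\sqrt E-\sqrt\delta)^2/(L-\delta)>0$. ∎

Since $T\ln k\to-L$, the Hertz–Knudsen law would make the left side of (10) equal to $-(L-E)$. The law therefore fails for every $E>\delta$, and the exponent in Theorem 1(iii) is sharp in this example.

Furthermore, with high probability the atom survives beyond $e^{E/T}$ for every $E<L^2/\delta$. The activation energy is thus at least $L^2/\delta$. It can be made arbitrarily large by reducing $m$, which leaves $p_e$ unchanged. Slow energy exchange is known to depress desorption rates in stochastic models [6,18]. Here a localized mode changes the Arrhenius exponent itself.

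## 6. Discussion

One half of Cartwright's thesis survives in exact form. At arbitrarily low temperature a bond does break through a localized concentration of energy, and Theorem 2 identifies the motion responsible.

The inference to breathers does not survive. On the time scales of Theorem 1, crystals with and without breathers lose their atom at the same rate, and no nonlinear mechanism can ever exceed that rate. The crystal of Theorem 3(i) attains it with no localized modes at all. Where localization affects the rate, in Theorem 3(ii), it protects the solid.

Cartwright also suggested an aperiodic breather whose motion includes dissociation. At the threshold energy, Lemma 2 excludes any exact return to the dissociated state, in every crystal of our class. In a harmonic crystal, $\delta>0$ excludes even approximate recurrence in the energy norm, however anharmonic the surface bond.

These results have limits. The model has scalar displacements, one detachable atom, and a surface bond with a sharp cut-off. It does not describe the retreat of a whole surface. Theorem 1(i) gives no explicit time scale, and the times in (ii) are far shorter than $1/k$. Extending the law to the full lifetime of the atom in an anharmonic crystal is not achieved here, and Theorem 3(ii) shows that it would need further hypotheses. Finally, the treatment is classical. Quantum reflection is expected to make the sticking coefficient vanish at the very lowest energies [7].

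## References

1. J. H. E. Cartwright, Nonlinear dynamics determines the thermodynamic instability of condensed matter in vacuo, arXiv:2006.00835 (2020).
2. H. Hertz, *Ann. Phys.* **253**, 177 (1882); M. Knudsen, *Ann. Phys.* **352**, 697 (1915).
3. E. Wigner, *Trans. Faraday Soc.* **34**, 29 (1938).
4. N. B. Slater, *Theory of Unimolecular Reactions* (Cornell University Press, 1959).
5. N. Cabrera, *Discuss. Faraday Soc.* **28**, 16 (1959); R. W. Zwanzig, *J. Chem. Phys.* **32**, 1173 (1960).
6. G. Iche and Ph. Nozières, *J. Phys. France* **37**, 1313 (1976).
7. D. P. Clougherty and W. Kohn, Low energy behavior of quantum adsorption, arXiv:cond-mat/9205004 (1992).
8. E. Fermi, J. Pasta and S. Ulam (with M. Tsingou), Los Alamos report LA-1940 (1955).
9. A. Dhar and K. Wagh, Equilibration problem for the generalized Langevin equation, arXiv:cond-mat/0604170.
10. D. Hennig, S. Fugmann, L. Schimansky-Geier and P. Hänggi, Self-organized escape of oscillator chains in nonlinear potentials, arXiv:0709.1859.
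11. V. Jakšić and C.-A. Pillet, *Acta Math.* **181**, 245 (1998).
12. J. Braun, M. H. Duong and C. Ortner, Thermodynamic limit of the transition rate of a crystalline defect, arXiv:1810.11643.
13. S. Aubry, G. Kopidakis and V. Kadelburg, *Discrete Contin. Dyn. Syst. B* **1**, 271 (2001).
14. H. J. Brascamp and E. H. Lieb, *J. Funct. Anal.* **22**, 366 (1976).
15. P. Jaming, Yu. Lyubarskii, E. Malinnikova and K.-M. Perfekt, arXiv:1505.05398; I. Alvarez-Romero and G. Teschl, arXiv:1610.08346; see also H. Krüger and G. Teschl, arXiv:0904.0011.
16. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, §3.1 (Springer, 1983).
17. S. O. Rice, *Bell Syst. Tech. J.* **24**, 46 (1945).
18. P. J. Pagni and J. C. Keck, *J. Chem. Phys.* **58**, 1162 (1973).
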